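\documentclass[12pt]{report}

\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Prob}[1]{\mathbf{P}\left\{#1\right\}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\Mb}{\mathsf{M}(\sX)}
\newcommand{\dmet}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\vto}{\xrightarrow{\scriptscriptstyle\sX}}
\newcommand{\dto}{\xrightarrow{\scriptscriptstyle d}}
\renewcommand{\paragraph}{\subsubsection}

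\begin{document}

\title{Regular variation and domains of attraction on convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  In Euclidean and Banach spaces, regular variation owes much of its
  importance to the fact that it describes the domains of attraction
  of non-Gaussian stable laws. The property is now defined on general
  topological spaces, and sums make sense in any semigroup. The known
  proofs of this description, however, rely on linear structure or on
  separating characters, which many natural semigroups lack.

  We determine when the description holds on convex cones with a
  complete sub-invariant metric. Regular variation is always
  necessary for attraction to a non-Gaussian limit. If the metric is
  homogeneous, then it is sufficient exactly when the tail index is
  smaller than a number determined by the cone, which in a Banach
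  space is the supremum of the Rademacher types. Below this threshold,
  all limits are given by LePage series. As an application, we find all
  limit laws for Minkowski sums of random compact sets in Euclidean
  space, without assuming convexity. We also settle a conjecture on
  regularly varying selections of random closed sets.
\end{abstract}

\chapter{Preface}

\textit{Regular variation and sums.}
A distribution on the line is attracted to a non-Gaussian stable law
exactly when it is regularly varying with tail index $\alpha<2$. This
theorem of Gnedenko and Doeblin (see \cite{GK}) was extended to Hilbert
spaces by Kuelbs and Mandrekar \cite{KM}. In Banach spaces regular
variation remains necessary, and it is sufficient for a given
$\alpha<2$ if and only if the space has stable type $\alpha$; see
\cite{AG,MZ,MW}. Maurey and Pisier \cite{MP} showed that these values
of $\alpha$ form an open interval.

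Following work in metric and Banach spaces such as \cite{HL,MS},
Basrak, Milin\v{c}evi\'c and Molchanov \cite{BMM} developed regular
variation on general topological spaces. They name the above
characterisation among their motivations, and deliberately leave
addition out of their framework. It is then natural to ask whether the
general notion still characterises domains of attraction once an
addition is present.

\smallskip

\textit{Convex cones.}
The closest earlier work is that of Davydov, Molchanov and Zuyev
\cite{DMZ} on convex cones, that is, abelian semigroups with a
scaling. For a homogeneous sub-invariant metric, they proved that
regular variation with $\alpha<1$ is sufficient for attraction. Their
results in the opposite direction, which represent a stable law by a
LePage series \cite{LWZ}, require a separating family of characters
with further properties. Other non-linear settings have been treated
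with their own transforms: compact convex sets by support functions
\cite{GH}, metric measure spaces by semicharacters \cite{EM}, and
locally compact groups by generating functionals \cite{HS}.

Characters need not be available. The sets $K=[0,1]$ and
$L=[0,2/5]\cup[3/5,1]$ satisfy $K+K=K+L=L+L$ under Minkowski addition,
so no homomorphism into the multiplicative complex numbers
distinguishes them. Gin\'e and Hahn \cite{GH} described the stable
convex sets and, for $\alpha<1$, their domains of attraction. To our
knowledge, the corresponding problem for general compact sets has
remained open.

\smallskip

\textit{Methods.}
We use no transforms. We show that a short stretch of a random walk
leaves a neighbourhood of the neutral element in essentially one step,
with an error that is uniform over Lipschitz test functions. This gives
a Cauchy criterion for the rescaled tails, and the tail measure then
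exists by completeness. Recovering a L\'evy measure from small times is
a classical idea. Our stopping times are those of Hoffmann-J{\o}rgensen
\cite{HJ}, whose inequality was extended to semigroups with an
invariant metric in \cite{KR}. The use of submultiplicative type
constants comes from Banach space theory; see \cite{MP}. At the
critical index, where that theory uses the linear structure, we instead
observe the walk along blocks of random length with a St~Petersburg
distribution.

\medskip

\textit{Organisation and main new results.}
Chapter~\ref{ch:cones} introduces the setting and the maximal
inequalities. The main results are in Chapter~\ref{ch:main}.
\begin{itemize}
\item On every convex cone with a complete sub-invariant metric, a
  random element attracted to a non-Gaussian limit is regularly varying
  (Theorem~\ref{thr:necessity}).
\item If the metric is homogeneous, there is a number $p\in[1,\infty]$
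  such that regular variation with tail index $\alpha$ characterises
  attraction if and only if $\alpha<p$
  (Theorems~\ref{thr:sufficiency} and~\ref{thr:sharp},
  Corollary~\ref{cor:main}).
\item For $\alpha<p$, every strictly stable law is the law of a LePage
  series, with a unique intensity measure (Corollary~\ref{cor:lepage}).
\end{itemize}
For $\alpha\geq p$ we do not describe which regularly varying laws are
attracted.

Chapter~\ref{ch:examples} classifies the limits of Minkowski sums and
computes $p$ in several spaces. It also shows that sub-invariance is no
restriction in the locally compact case, but cannot be dropped in
general. Its last section, which is independent of the rest and more
elementary, deals with the conjecture in \cite{BMM} on regularly
varying selections.

\chapter{Cones, sums, and maximal inequalities}
\label{ch:cones}

\section{Convex cones}

\paragraph{Addition and scaling}

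\begin{definition}
  A \emph{convex cone} is an abelian semigroup $(\XX,+)$ with neutral
  element $e$, a complete separable metric $\dmet$, and maps
  $T_t\colon\XX\to\XX$, $t\geq0$, such that
  \begin{enumerate}[({C}1)]
  \item $(x,y)\mapsto x+y$ and $(t,x)\mapsto T_tx$ are continuous;
  \item $T_tT_s=T_{ts}$, $T_1x=x$, $T_0x=e$ and $T_t(x+y)=T_tx+T_ty$;
  \item $\dmet(x+y,x)\leq\|y\|$, where $\|y\|=\dmet(y,e)$.
  \end{enumerate}
  The cone is \emph{normed} if $\dmet(T_tx,T_ty)=t\,\dmet(x,y)$ for all
  $t,x,y$.
\end{definition}

Condition (C3) is the sub-invariance of \cite{DMZ}. It holds if
$\dmet(x+z,y+z)\leq\dmet(x,y)$ for all $x,y,z$, and it implies
\begin{equation}
  \label{eq:triangle}
  \|x+y\|\leq\|x\|+\|y\|,\qquad \|x\|\leq\|x+y\|+\|y\|.
\end{equation}
We assume neither cancellation nor $x+x=T_2x$. For a random element $Y$
and $r\geq1$, write $\|Y\|_r=(\E\|Y\|^r)^{1/r}$.

\paragraph{Regular variation}

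We use the terminology of \cite{BMM}. Let $\sX$ be the ideal of sets
at positive distance from $e$. Let $\Mb$ be the family of Borel
measures on $\XX\setminus\{e\}$ that are finite on $\sX$. Vague
convergence $\vto$ means convergence of the integrals of all bounded
continuous functions vanishing near $e$. A measure $\mu\in\Mb$ is
\emph{$\alpha$-homogeneous} if $\mu(T_tB)=t^{-\alpha}\mu(B)$ for all
$t>0$ and Borel $B$. A random element $\xi$ is \emph{regularly varying}
with tail index $\alpha>0$ and tail measure $\mu$ if
\begin{displaymath}
  g(t)\Prob{T_{1/t}\xi\in\cdot}\vto\mu\quad\text{as}\; t\to\infty
\end{displaymath}
for a measurable function $g(t)\to\infty$ and a non-zero
$\alpha$-homogeneous $\mu\in\Mb$. In a normed cone, this yields a
regularly varying sequence $(a_n)$ of index $1/\alpha$ such that
\begin{equation}
  \label{eq:rv}
  n\Prob{T_{1/a_n}\xi\in\cdot}\vto\mu\quad\text{as}\; n\to\infty;
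\end{equation}
see \cite[Section~3.2]{BMM}. In a normed cone, an $\alpha$-homogeneous
measure also vanishes on the spheres $\{\|x\|=\eps\}$.

\paragraph{Attraction}

Fix a \emph{centring group} $\GG$. This is a closed group of invertible
elements of $\XX$, invariant under the scaling, such that
$x\mapsto x+u$ is an isometry for each $u\in\GG$. The choice
$\GG=\{e\}$ is always possible and means that no centring is used.
Write $S_n=S_n(\xi)=\xi_1+\cdots+\xi_n$ for the sum of $n$ independent
copies of $\xi$, and $S_0=e$.

\begin{definition}
  A random element $\xi$ is \emph{attracted} to $Z$ with index
  $\alpha\in(0,\infty)$ if
  \begin{equation}
    \label{eq:attraction}
    T_{1/a_n}S_n+b_n\dto Z\quad\text{as}\; n\to\infty
  \end{equation}
  for some $b_n\in\GG$ and a positive sequence $(a_n)$ that is
  regularly varying of index $1/\alpha$. A random element $Z$ is
  \emph{strictly $\alpha$-stable} if $S_k(Z)$ has the law of
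  $T_{k^{1/\alpha}}Z$ for all $k$.
\end{definition}

If \eqref{eq:attraction} holds with $b_n=e$, then $Z$ is strictly
$\alpha$-stable, as is seen by computing the limit of
$T_{1/a_n}S_{kn}$ in two ways.

\section{Normalising constants}

The regular variation of $(a_n)$ is automatic outside degenerate
cases. Let $\pi(V,V')$ be the infimum over $u\in\GG$ of the Prokhorov
distance between the laws of $V+u$ and $V'$. Since $\GG$ acts by
isometries, $\pi$ is a pseudometric. Write $V\approx V'$ if
$\pi(V,V')=0$. For $\GG=\{e\}$ this is equality in law. Convergence in
$\pi$ is convergence in distribution after suitable translations, so
scaling and addition of independent elements are continuous for $\pi$.

\begin{proposition}
  \label{prop:types}
  Assume that \eqref{eq:attraction} holds for some $a_n\to\infty$ and
  $b_n\in\GG$. If $Z$ is not almost surely constant and
  $S_2(Z)\not\approx Z$, then $(a_n)$ is regularly varying with a
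  positive index.
\end{proposition}
\begin{proof}
  All limits of random elements are taken for $\pi$. Call $V$ trivial
  if $V\approx e$, that is, if $V$ is a constant from $\GG$. We use
  two facts.

  (a) If $V_n\to V$ and $T_{c_n}V_n\to V'$ with $V,V'$ non-trivial,
  then $c_n\to c\in(0,\infty)$ and $V'\approx T_cV$. Indeed, a
  subsequential limit $0$ or $\infty$ of $(c_n)$ would make $V'$ or $V$
  trivial. Two different finite limits would give $V\approx T_sV$ for
  some $s<1$, and so $V\approx T_{s^k}V\to e$.

  (b) The sum of $Z$ and an independent element is non-trivial.
  Otherwise $Z+y=v$ a.s.\ for some $y\in\XX$ and $v\in\GG$. Then $y$ is
  invertible, and $Z$ is constant.

  Since $T_{1/a_n}S_{kn}\to S_k(Z)$, these facts give
  $a_{kn}/a_n\to c_k\in(0,\infty)$, with $c_2\neq1$.

  Next, $a_m\leq Ca_n$ for some $C$ and all $m\leq n$. Otherwise
  $a_m/a_n\to\infty$ along a sequence of pairs $m<n$. Put
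  $M=\max(a_m,a_{n-m})\to\infty$ and assume that $a_m/M\to s$ and
  $a_{n-m}/M\to s'$, so that $\max(s,s')=1$. Then $T_{1/M}S_n$
  converges to $T_sZ+T_{s'}Z'$, where $Z'$ is an independent copy of
  $Z$. It also converges to $e$, since $a_n/M\to0$. This contradicts
  (b).

  It follows that $c_2^k\geq1/C$ for all $k$, whence $c_2>1$. If
  $m=o(n)$, then $\limsup a_m/a_n\leq C^2c_2^{-k}$ for every $k$, so
  $a_m/a_n\to0$. Hence $T_{1/a_n}S_{n+m}\to Z$, and (a) gives
  \begin{equation}
    \label{eq:slow}
    a_{n+m}/a_n\to1\quad\text{whenever}\; m=o(n).
  \end{equation}
  Therefore $a_{\lfloor\lambda n\rfloor}/a_n\to c_k/c_l$ for rational
  $\lambda=k/l$. The limit is multiplicative in $\lambda$ and, by
  \eqref{eq:slow}, continuous at $1$. So it is a power of $\lambda$,
  with a positive exponent since $c_2>1$. By \eqref{eq:slow} again, the
  convergence extends to all real $\lambda>0$.
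\end{proof}

\section{Maximal inequalities}

Let $Y_1,\dots,Y_m$ be independent random elements. For
$0\leq j\leq k\leq m$, put $W_{j,k}=Y_{j+1}+\cdots+Y_k$ and
$W_k=W_{0,k}$. The \emph{oscillation} of the sums is
$O=\max_{j\leq k}\|W_{j,k}\|$. By \eqref{eq:triangle},
\begin{equation}
  \label{eq:increments}
  \|W_{j,k}\|\leq\|W_j\|+\|W_k\|,\qquad O\leq2\max_k\|W_k\|.
\end{equation}
The following lemma adapts the inequalities of Ottaviani and
Hoffmann-J{\o}rgensen.

\begin{lemma}
  \label{lemma:max}
  Let $\eta>0$.
  \begin{enumerate}[(i)]
  \item If $\Prob{\|W_k\|>\eta}\leq\theta<1/2$ for all $k$, then
    $\Prob{\max_k\|W_k\|>3\eta}\leq\theta/(1-2\theta)$.
  \item Assume that $\Prob{O>\eta}\leq\rho\leq1/2$. Then there are
    random indices $\tau_1<\cdots<\tau_\kappa$ such that
    $\Prob{\kappa\geq l}\leq\rho^l$ for all $l$, $\|Y_i\|\leq\eta$ for
    all other indices $i$, and
    \begin{displaymath}
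      W_m=Y_{\tau_1}+\cdots+Y_{\tau_\kappa}+R,
      \qquad\|R\|\leq(\kappa+1)\eta.
    \end{displaymath}
  \item Under the assumption of (ii), for each $r\geq1$,
    \begin{displaymath}
      \|W_m\|_r\leq C_r\Big(\eta+\big(\E\max_i\|Y_i\|^r\big)^{1/r}\Big),
    \end{displaymath}
    where $C_r$ depends only on $r$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Let $\tau$ be the first $k$ with $\|W_k\|>3\eta$. The event
  $\{\|W_{k,m}\|\leq2\eta\}$ is independent of $\{\tau=k\}$ and has
  probability at least $1-2\theta$ by \eqref{eq:increments}. Together
  these events imply $\|W_m\|>\eta$. Now sum over $k$.

  (ii) Put $\tau_0=0$. Let $\tau_l$ be the first $k\leq m$ such that
  $\|W_{j,k}\|>\eta$ for some $j\in[\tau_{l-1},k)$, with
  $\tau_l=\infty$ if there is none. Let $\kappa$ be the last $l$ with
  $\tau_l<\infty$. Given $\tau_{l-1}=j$, the elements
  $Y_{j+1},\dots,Y_m$ retain their joint law, so $\tau_l$ is finite
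  with conditional probability at most $\rho$. Removing the indices
  $\tau_1,\dots,\tau_\kappa$ leaves $\kappa+1$ intervals, and within
  each of them all sums of consecutive terms have norm at most $\eta$.

  (iii) The same conditioning gives
  $\E[\|Y_{\tau_l}\|^r;\tau_l<\infty]\leq\rho^{l-1}\E\max_i\|Y_i\|^r$.
  Apply Minkowski's inequality to the decomposition in (ii).
\end{proof}

\chapter{Attraction and regular variation}
\label{ch:main}

\section{Necessity of regular variation}

\begin{theorem}
  \label{thr:necessity}
  Assume that a random element $\xi$ in a convex cone is attracted to
  $Z$ with index $\alpha$. Then there is an $\alpha$-homogeneous
  measure $\mu\in\Mb$, possibly zero, such that
  \begin{equation}
    \label{eq:two-limits}
    n\Prob{T_{1/a_n}\xi\in\cdot}\vto\mu
    \quad\text{and}\quad
    t^\alpha\Prob{T_{1/t}Z\in\cdot}\vto\mu
  \end{equation}
  as $n,t\to\infty$. If $\mu\neq0$, then $\xi$ and $Z$ are regularly
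  varying with tail measure $\mu$. If $\mu=0$ and the cone is normed,
  then $\E\exp(c\|Z\|)<\infty$ for some $c>0$.
\end{theorem}

We call $\mu$ the \emph{L\'evy measure} of $Z$, and say that $Z$ is
\emph{non-Gaussian} if $\mu\neq0$. In a normed cone, this happens
exactly when some moment of $\|Z\|$ is infinite.

\begin{proof}
  Suppressing the dependence on $n$, write
  \begin{displaymath}
    X_i=T_{1/a_n}\xi_i,\qquad c_k=T_{a_k/a_n}b_k,\qquad
    V_k=X_1+\cdots+X_k+c_k,
  \end{displaymath}
  and $c_0=V_0=e$. Thus, $V_k$ is the image under $T_{a_k/a_n}$ of the
  $k$-th term of the sequence in \eqref{eq:attraction}. For each
  $\delta>0$, it follows that
  \begin{equation}
    \label{eq:Zdelta}
    V_{\lfloor\delta n\rfloor}\dto Z^\delta,
    \quad\text{where}\; Z^\delta=T_{\delta^{1/\alpha}}Z.
  \end{equation}
  The sequence in \eqref{eq:attraction} is tight, and $T_tx\to e$
  uniformly on compact sets as $t\downarrow0$. Furthermore,
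  $\max_{k\leq\delta n}a_k/a_n\to\delta^{1/\alpha}$; see
  \cite[Section~1.5]{BGT}. Hence, for each $\eta>0$ there is a
  $\delta_\eta>0$ such that, for all large $n$,
  \begin{equation}
    \label{eq:small}
    \Prob{\|V_k\|>\eta}\leq1/10,\quad 0\leq k\leq\delta_\eta n.
  \end{equation}

  \smallskip\noindent
  \textsl{Step 1: a block with small oscillation.}
  Fix $\eta>0$ and $0<\delta\leq\delta_\eta/2$. Let $n$ be large and
  put $m=\lfloor\delta n\rfloor$. The $V_k$ are the partial sums of the
  independent elements $X_k+c_k-c_{k-1}$. By \eqref{eq:small} and
  Lemma~\ref{lemma:max}(i), their oscillation up to time
  $\delta_\eta n$ exceeds $6\eta$ with probability at most $1/8$. This
  time interval contains at least $\delta_\eta/(2\delta)$ disjoint
  blocks of length $m$. Let $\rho_l$ be the probability that the
  oscillation within the $l$-th block exceeds $6\eta$. By independence,
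  $\prod_l(1-\rho_l)\geq7/8$, so $\sum_l\rho_l\leq1/2$. Therefore, some
  block has $\rho_l\leq\delta/\delta_\eta$.

  The $X_i$ are identically distributed, so we may move the centrings
  of this block to the indices $1,\dots,m$. We obtain
  $u_1,\dots,u_m\in\GG$ such that the sums of $Y_i=X_i+u_i$ satisfy
  \begin{equation}
    \label{eq:block}
    \Prob{O>6\eta}\leq\rho=\delta/\delta_\eta,\qquad
    \Prob{\|W_{j,k}\|>2\eta}\leq1/5,\quad 0\leq j\leq k\leq m.
  \end{equation}
  The second bound follows from \eqref{eq:small} and
  \eqref{eq:increments}. We have $V_m=W_m+v$ for a deterministic
  $v\in\GG$. By \eqref{eq:triangle},
  \begin{displaymath}
    \|v\|\leq\|V_m\|+\|W_m\|,\qquad\|u_i\|\leq\|Y_i\|+\|X_i\|.
  \end{displaymath}
  Each right-hand side is at most $3\eta$ with positive probability,
  by \eqref{eq:small}, \eqref{eq:block} and the fact that $X_1\to e$ in
  probability. Hence $\|v\|\leq3\eta$ and $\|u_i\|\leq3\eta$, so that
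  \begin{equation}
    \label{eq:close}
    \dmet(V_m,W_m)\leq3\eta,\qquad\dmet(X_i,Y_i)\leq3\eta.
  \end{equation}
  In particular,
  \begin{equation}
    \label{eq:linear}
    \Prob{\|V_m\|>9\eta}\leq\delta/\delta_\eta.
  \end{equation}

  \smallskip\noindent
  \textsl{Step 2: one large step.}
  For $\eps>0$, let $\mathcal L_\eps$ be the family of $1$-Lipschitz
  functions $f\colon\XX\to[-1,1]$ that vanish on $\{\|x\|\leq\eps\}$.
  Take $f\in\mathcal L_\eps$, $\eta\leq\eps/36$ and
  $\delta\leq\min(\delta_\eta,\delta_{\eps/18})/2$. Put
  \begin{displaymath}
    \Delta=f(V_m)-\sum_{i=1}^mf(X_i).
  \end{displaymath}
  Apply Lemma~\ref{lemma:max}(ii) to $Y_1,\dots,Y_m$ with the threshold
  $6\eta$. By \eqref{eq:close}, we have $\|X_i\|\leq9\eta$, and so
  $f(X_i)=0$, unless $i\in\{\tau_1,\dots,\tau_\kappa\}$. Hence
  $|\Delta|\leq\kappa+1$. If $\kappa=0$, then $\|V_m\|\leq9\eta$ and
  $\Delta=0$. If $\kappa=1$, then
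  \begin{displaymath}
    \dmet(V_m,X_{\tau_1})\leq3\eta+12\eta+3\eta\leq\eps/2.
  \end{displaymath}
  In this case $|\Delta|\leq18\eta$, and $\Delta=0$ unless
  $\|V_m\|>\eps/2$. Finally,
  $\E[\kappa+1;\kappa\geq2]\leq3\rho^2+2\rho^3\leq4\rho^2$. Using
  \eqref{eq:linear} with $\eps/18$ in place of $\eta$, we arrive at
  \begin{displaymath}
    \big|\E f(V_m)-m\E f(X_1)\big|
    \leq\frac{18\eta\delta}{\delta_{\eps/18}}
    +\frac{4\delta^2}{\delta_\eta^2}.
  \end{displaymath}
  Divide by $\delta$ and let $n\to\infty$, using \eqref{eq:Zdelta}. The
  resulting bound can be made small by choosing first $\eta$ and then
  $\delta$. So there is a function $\omega_\eps$ with
  $\omega_\eps(\delta)\to0$ as $\delta\downarrow0$, such that
  \begin{equation}
    \label{eq:key}
    \limsup_{n\to\infty}\big|n\E f(X_1)-\delta^{-1}\E f(Z^\delta)\big|
    \leq\omega_\eps(\delta)\quad\text{for all}\; f\in\mathcal L_\eps.
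  \end{equation}

  \smallskip\noindent
  \textsl{Step 3: construction of $\mu$.}
  Put $\lambda_\delta=\delta^{-1}\Prob{Z^\delta\in\cdot}$ and
  $\nu_n=n\Prob{X_1\in\cdot}$. By \eqref{eq:key},
  \begin{displaymath}
    \sup_{f\in\mathcal L_\eps}
    \Big|\int f\diff\lambda_\delta-\int f\diff\lambda_{\delta'}\Big|
    \leq\omega_\eps(\delta)+\omega_\eps(\delta').
  \end{displaymath}
  Let $\chi_\eps(x)=\min\{1,(\|x\|-\eps)_+\}$. If $h$ is $1$-Lipschitz
  and $|h|\leq1$, then $h\chi_\eps/2\in\mathcal L_\eps$. Thus, the
  finite measures $\chi_\eps\lambda_\delta$ are Cauchy in the bounded
  Lipschitz metric as $\delta\downarrow0$. On the finite Borel measures
  of a complete separable metric space, this metric is complete and
  metrises weak convergence; see \cite[Sections~11.3 and~11.5]{Dudley}.
  So $\chi_\eps\lambda_\delta$ converges weakly to some $\mu_\eps$. By
  \eqref{eq:key}, $\chi_\eps\nu_n$ has the same weak limit.

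  Every bounded continuous $f$ vanishing near $e$ equals $h\chi_\eps$
  for all small $\eps$, with $h$ bounded and continuous. Therefore, the
  measures $\chi_\eps^{-1}\mu_\eps$ on $\{\|x\|>\eps\}$ are consistent
  and define a $\mu\in\Mb$, which is the vague limit of both
  $\lambda_\delta$ and $\nu_n$. With $\delta=t^{-\alpha}$, this is
  \eqref{eq:two-limits}. Replacing $t$ by $st$ in the second limit
  shows that $\mu$ is $\alpha$-homogeneous.

  Let $g(t)=\min\{n\colon a_n\geq t\}$, so that $s(t)=a_{g(t)}/t\to1$.
  For $f$ as above,
  \begin{displaymath}
    g(t)\E f(T_{1/t}\xi)=\int f\circ T_{s(t)}\diff\nu_{g(t)}.
  \end{displaymath}
  By (C1), for large $t$ the functions $f\circ T_{s(t)}$ vanish on a
  common neighbourhood of $e$, and they converge to $f$ uniformly on
  compact sets. The measures $\chi_\eps\nu_n$ are tight, so the
  right-hand side converges to $\int f\diff\mu$. Hence $\xi$ is
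  regularly varying if $\mu\neq0$.

  \smallskip\noindent
  \textsl{Step 4: the case $\mu=0$.}
  Take $\eta=1$ and $\delta=\delta_1/2$ in Step~1. Since
  $n\Prob{\|X_1\|>1}\to0$, with probability tending to one we have
  $\|Y_i\|\leq4$ for all $i\leq m$. On this event,
  $\|V_m\|\leq3+4\kappa+6(\kappa+1)\leq10(\kappa+1)$. By
  \eqref{eq:Zdelta}, $\Prob{\|Z^\delta\|>10l}\leq2^{-l}$ for all
  integers $l\geq1$. In a normed cone,
  $\|Z^\delta\|=\delta^{1/\alpha}\|Z\|$, which gives the last statement.
\end{proof}

\section{Sufficiency below the type index}

In the rest of this chapter, the cone is normed.

\paragraph{The type index}

For $r\geq1$ and $n\geq1$, define
\begin{displaymath}
  M_r(n)=\sup_{\|\xi\|_r\leq1}\;\inf_{u\in\GG}\|S_n(\xi)+u\|_r.
\end{displaymath}

\begin{definition}
  The \emph{type index} of $\XX$ with the centring group $\GG$ is
  \begin{displaymath}
    p=\sup\big\{q>0\colon M_r(n)\leq n^{1/q}\;
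    \text{for some}\; r\geq1\;\text{and}\; n\geq2\big\}.
  \end{displaymath}
\end{definition}

Since $M_r(n)\leq n$, we have $p\in[1,\infty]$. The sequence $M_r$ is
subadditive by \eqref{eq:triangle}. It is also submultiplicative,
because the sum of $m$ copies of $S_n(\xi)+u$ is a translate of
$S_{mn}(\xi)$. If $M_r(n_0)\leq n_0^{1/q}$ for some $n_0\geq2$, then
expanding $n$ in base $n_0$ gives
\begin{equation}
  \label{eq:type}
  M_r(n)\leq Cn^{1/q}\quad\text{for all}\; n\geq1.
\end{equation}

\paragraph{LePage series}

Let $\mu\in\Mb$ be $\alpha$-homogeneous, and consider a Poisson process
with intensity measure $\mu$. Let $\Pi_J$ be the finite sum of its
points $x$ with $\|x\|>2^{-J}$. If $\mu\neq0$, then the points listed
by decreasing norm are $T_{(c/\Gamma_i)^{1/\alpha}}\Theta_i$, $i\geq1$.
Here $c=\mu\{\|x\|>1\}$, the $\Gamma_i$ are the points of a unit rate
Poisson process on $(0,\infty)$, and the $\Theta_i$ are i.i.d.\ of unit
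norm and independent of $(\Gamma_i)$. The sum of the points in this
order is the \emph{LePage series} of $\mu$.

\begin{theorem}
  \label{thr:sufficiency}
  Let $\alpha<p$, and let $\mu\in\Mb$ be $\alpha$-homogeneous.
  \begin{enumerate}[(i)]
  \item There are $v_J\in\GG$ such that $\Pi_J+v_J$ converges almost
    surely to a random element $Z_\mu$. If $\GG=\{e\}$, then the LePage
    series converges almost surely to $Z_\mu$.
  \item If \eqref{eq:rv} holds with $(a_n)$ regularly varying of index
    $1/\alpha$, then $T_{1/a_n}S_n+b_n\dto Z_\mu$ for some $b_n\in\GG$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Choose $r$ and $\alpha<\beta<q$ such that \eqref{eq:type} holds. Put
  $\gamma=1-\beta/q>0$, and consider the shells
  $A_j=\{2^{-j}<\|x\|\leq2^{1-j}\}$, $j\geq1$. The constants $C$ below
  do not depend on $j$ or $n$.

  (i) We have $\mu(A_j)\leq C2^{j\beta}$. So the Poisson process on
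  $A_j$ is a superposition of at most $C2^{j\beta}$ i.i.d.\ Poisson
  processes, each with total intensity at most one. The sum of the
  points of each has $L^r$-norm at most $C2^{-j}$. By \eqref{eq:type},
  the sum $Q_j$ of all points in $A_j$ satisfies
  \begin{equation}
    \label{eq:shell}
    \|Q_j+u_j\|_r\leq C2^{-j}2^{j\beta/q}=C2^{-\gamma j}
  \end{equation}
  for some $u_j\in\GG$. Put $v_J=u_1+\cdots+u_J$. Since
  $\sum_j\|Q_j+u_j\|<\infty$ a.s., the sequence $\Pi_J+v_J$ is Cauchy by
  (C3).

  Let $\GG=\{e\}$. The bound \eqref{eq:shell} also holds for Borel
  subsets of the shells. So, for $\eps'<\eps\leq1$, the sum of the
  points with $\eps'<\|x\|\leq\eps$ has mean norm at most
  $C\eps^\gamma$. Apply Lemma~\ref{lemma:max}(i) to finer and finer
  finite sets of values of $\eps'$. It shows that the supremum over
  $\eps'$ of the norms of these sums tends to zero in probability as
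  $\eps\downarrow0$, hence almost surely along a subsequence. Thus, the
  partial sums of the LePage series are almost surely Cauchy.

  (ii) Put $X_i=T_{1/a_n}\xi_i$. We first show that
  \begin{equation}
    \label{eq:potter}
    n\Prob{\|X_1\|>s}\leq Cs^{-\beta},\quad 0<s\leq1,\; n\geq1.
  \end{equation}
  By Potter's bound \cite[Theorem~1.5.6]{BGT}, there is a $k_0\geq1$
  such that $a_k/a_n\leq2(k/n)^{1/\beta}$ for $k_0\leq k\leq n$. Take
  $k=\lfloor(s/2)^\beta n\rfloor$. If $k\geq k_0$, then
  $a_k\leq sa_n$, and \eqref{eq:potter} follows since
  $k\Prob{\|\xi\|>a_k}$ is bounded. If $k<k_0$, then
  $n\leq k_0(2/s)^\beta$, and \eqref{eq:potter} is immediate.

  Hence $n\Prob{X_1\in A_j}\leq\Lambda_j$, where
  $\Lambda_j=C2^{j\beta}\geq1$. Let $Q_{n,j}$ be the sum of those $X_i$,
  $i\leq n$, that lie in $A_j$. Split $\{1,\dots,n\}$ into blocks of
  length $\lceil n/\Lambda_j\rceil$. There are at most $\Lambda_j$ full
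  blocks and at most one shorter block. In each block, the number of
  terms lying in $A_j$ is binomial with mean at most two, so their sum
  has $L^r$-norm at most $C2^{-j}$. By \eqref{eq:type}, there are
  $u_{n,j}\in\GG$ with $\|Q_{n,j}+u_{n,j}\|_r\leq C2^{-\gamma j}$.

  Let $\Pi_{n,J}$ be the sum of those $X_i$, $i\leq n$, with
  $\|X_i\|>2^{-J}$. Let $w_{n,J}$ be the sum of $u_{n,j}$ over
  $J<j\leq\lceil2\log_2n\rceil$. The terms with $\|X_i\|\leq n^{-2}$
  have total norm at most $1/n$. Thus, by (C3),
  \begin{displaymath}
    \E\,\dmet\big(T_{1/a_n}S_n+w_{n,J}+v_J,\;\Pi_{n,J}+v_J\big)
    \leq C2^{-\gamma J}+1/n.
  \end{displaymath}
  For fixed $J$, we have $\Pi_{n,J}\dto\Pi_J$. Indeed, by \eqref{eq:rv},
  the number of terms has a Poisson limit and, if $\mu\neq0$, their
  common law converges weakly to the normalised restriction of $\mu$ to
  $\{\|x\|>2^{-J}\}$. The claim follows with
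  $b_n=w_{n,J(n)}+v_{J(n)}$, where $J(n)\to\infty$ sufficiently slowly.
\end{proof}

\begin{corollary}
  \label{cor:lepage}
  Let $\alpha<p$. If $\xi$ is attracted to $Z$ with index $\alpha$,
  then $Z\approx Z_\mu$, where $\mu$ is the L\'evy measure of $Z$. For
  $\GG=\{e\}$, the map sending $\mu$ to the law of its LePage series is
  a bijection between the $\alpha$-homogeneous measures in $\Mb$ and
  the strictly $\alpha$-stable laws.
\end{corollary}
\begin{proof}
  By Theorems~\ref{thr:necessity} and~\ref{thr:sufficiency},
  $T_{1/a_n}S_n$ converges in $\pi$ to both $Z$ and $Z_\mu$. A strictly
  stable element is attracted to itself, so for $\GG=\{e\}$ it has the
  law of some $Z_\mu$. Conversely, given $\mu\neq0$, let $\xi$ have as
  its law the restriction of $\mu$ to the set $\{\|x\|>t_0\}$ of measure
  one. Then \eqref{eq:rv} holds with $a_n=n^{1/\alpha}$, and $\xi$ is
  attracted to $Z_\mu$. So $Z_\mu$ is strictly stable, and its law
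  determines $\mu$ through \eqref{eq:two-limits}. The zero measure
  corresponds to $Z=e$.
\end{proof}

\section{Failure at and above the type index}

Say that $n$ copies of $\xi$ are \emph{$(A,\theta)$-concentrated} if
there are $c_1,\dots,c_n\in\GG$ with
\begin{displaymath}
  \Prob{\max_{k\leq n}\|S_k(\xi)+c_k\|>A}\leq\theta.
\end{displaymath}

\begin{lemma}
  \label{lemma:moments}
  If $\|\xi\|_r\leq1$ and $n$ copies of $\xi$ are
  $(A,1/2)$-concentrated, then
  $\|S_n(\xi)+u\|_r\leq C_r'(A+n^{1/r})$ for some $u\in\GG$, where
  $C_r'$ depends only on $r$.
\end{lemma}
\begin{proof}
  Put $Y_k=\xi_k+c_k-c_{k-1}$, with $c_0=e$. Then
  $\Prob{O>2A}\leq1/2$. Since $\Prob{\|\xi_k\|\leq3}\geq2/3$, with
  positive probability both $\|Y_k\|\leq2A$ and $\|\xi_k\|\leq3$. So
  $\|c_k-c_{k-1}\|\leq2A+3$, and
  $(\E\max_k\|Y_k\|^r)^{1/r}\leq n^{1/r}+2A+3$. Apply
  Lemma~\ref{lemma:max}(iii).
\end{proof}

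\begin{theorem}
  \label{thr:sharp}
  Let $\alpha\geq p$, and let $\mu\in\Mb$ be non-zero and
  $\alpha$-homogeneous. Then there is a random element $\xi$ with
  \begin{equation}
    \label{eq:pareto}
    t^\alpha\Prob{T_{1/t}\xi\in\cdot}\vto\mu\quad\text{as}\; t\to\infty,
  \end{equation}
  such that $n^{-1/\alpha}\|S_n(\xi)+b_n\|$ is not bounded in
  probability for any choice of $b_n\in\GG$.
\end{theorem}
\begin{proof}
  Assume that there is no such $\xi$. We show that $\alpha<p$. By
  Lemma~\ref{lemma:max}(i), each $\xi$ satisfying \eqref{eq:pareto}
  then admits a constant $C(\xi)$ such that
  \begin{equation}
    \label{eq:individual}
    n\;\text{copies of}\;\xi\;\text{are}\;
    (C(\xi)n^{1/\alpha},1/100)\text{-concentrated for all}\; n.
  \end{equation}

  \smallskip\noindent
  \textsl{Step 1: a uniform bound.}
  Let $\mathcal W$ be the class of random elements $\zeta$ such that
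  $\Prob{\|\zeta\|>t}\leq t^{-\alpha}$ for all $t>0$. We claim that, for
  some constant $A$,
  \begin{equation}
    \label{eq:uniform}
    n\;\text{copies of}\;\zeta\;\text{are}\;
    (An^{1/\alpha},1/8)\text{-concentrated for all}\; n\;
    \text{and}\;\zeta\in\mathcal W.
  \end{equation}
  Suppose not. Replacing sufficiently large values of $\zeta$ by $e$,
  we find for each $A$ a bounded $\zeta\in\mathcal W$ and an $n$ such
  that $n$ copies of $\zeta$ are not
  $(An^{1/\alpha},1/10)$-concentrated.

  Let $\nu_0$ be the restriction of $\mu$ to the set $\{\|x\|>t_0\}$ of
  measure $1/2$. We define inductively measures $\nu_j$ with bounded
  supports and integers $N_j$, starting with $N_0=1$. Let $\xi^{(j)}$
  have the law $\nu_0+\cdots+\nu_{j-1}$, completed by an atom at $e$.
  It satisfies \eqref{eq:pareto}. Put
  \begin{displaymath}
    A_j=(5\cdot2^j)^{1/\alpha}\big(C(\xi^{(j)})+j\big).
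  \end{displaymath}
  Choose a bounded $\zeta_j\in\mathcal W$ and $n_j$ such that $n_j$
  copies of $\zeta_j$ are not $(A_jn_j^{1/\alpha},1/10)$-concentrated.
  Set
  \begin{displaymath}
    w_j=\frac{2^{-j}}{100\max_{i<j}N_i},\qquad
    s_j=\Big(\frac{2^{-j}}{w_j}\Big)^{1/\alpha},\qquad
    N_j=\Big\lceil\frac{4n_j}{w_j}\Big\rceil,
  \end{displaymath}
  and let $\nu_j$ be $w_j$ times the law of $T_{s_j}\zeta_j$. Since
  $N_j\leq5n_j/w_j$,
  \begin{equation}
    \label{eq:hump}
    A_js_jn_j^{1/\alpha}\geq\big(C(\xi^{(j)})+j\big)N_j^{1/\alpha}.
  \end{equation}

  Let $\xi$ have the law $\sum_{j\geq0}\nu_j$, completed by an atom at
  $e$. For $j\geq1$, the quantity $t^\alpha\nu_j\{\|x\|>t\}$ is at most
  $w_js_j^\alpha=2^{-j}$ and vanishes for large $t$. By dominated
  convergence, $\xi$ satisfies \eqref{eq:pareto}. Fix an integer
  $j\geq\max(1,C(\xi))$.

  Sample $N_j$ copies of $\xi$, and label each with the component of
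  the mixture from which it is drawn. Replacing the terms with labels
  at least $j$ by $e$ produces copies of $\xi^{(j)}$. Let $H_k$ be the
  sum of the terms with label $j$ among the first $k$. Labels above $j$
  occur with probability at most $N_j\sum_{i>j}w_i\leq1/100$, and in
  their absence $S_k(\xi)=S_k(\xi^{(j)})+H_k$. Apply
  \eqref{eq:individual} to $\xi$ and $\xi^{(j)}$, and let $c_k$ be the
  differences of the two centrings. By \eqref{eq:triangle} and
  \eqref{eq:hump},
  \begin{equation}
    \label{eq:contradiction}
    \Prob{\max_{k\leq N_j}\|H_k+c_k\|>A_js_jn_j^{1/\alpha}}\leq3/100.
  \end{equation}
  On the other hand, the number of terms with label $j$ is binomial
  with mean at least $4n_j$. By Chebyshev's inequality, it is at least
  $n_j$ with probability at least $1/2$. Given the labels, these terms
  are independent copies of $T_{s_j}\zeta_j$ at fixed positions. By the
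  choice of $\zeta_j$, the probability in \eqref{eq:contradiction} is
  therefore at least $1/20$. This contradiction proves
  \eqref{eq:uniform}.

  \smallskip\noindent
  \textsl{Step 2: blocks of random length.}
  Put $r=\alpha+1$, and now let $\xi$ be any random element with
  $\|\xi\|_r\leq1$. Then $\xi\in\mathcal W$. By \eqref{eq:uniform} and
  Lemma~\ref{lemma:moments}, there are $u_k\in\GG$, with $u_0=e$, such
  that
  \begin{displaymath}
    \|S_k(\xi)+u_k\|_r\leq D_1k^{1/\alpha},\quad k\geq0,
  \end{displaymath}
  where $D_1$ does not depend on $\xi$.

  Fix an integer $L\geq1$. Let $B$ be independent of the copies of
  $\xi$, with $\Prob{B=2^l}=2^{-l}$ for $l=1,\dots,L$ and
  $\Prob{B=0}=2^{-L}$. Then $\E B=L$. The random element
  $\zeta=S_B(\xi)+u_B$ satisfies
  \begin{displaymath}
    \Prob{\|\zeta\|>t}
    \leq\sum_{l\geq1}2^{-l}\min\big\{1,(D_12^{l/\alpha}/t)^r\big\}
    \leq(D_2/t)^\alpha.
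  \end{displaymath}
  For the last inequality, split the sum at $2^l=(t/D_1)^\alpha$ and
  use $r>\alpha$. The essential point is that $D_2$ depends neither on
  $\xi$ nor on $L$. By \eqref{eq:uniform}, $m$ copies of $\zeta$ are
  $(AD_2m^{1/\alpha},1/8)$-concentrated for every $m$.

  Realise these copies using consecutive blocks of $\xi_1,\xi_2,\dots$
  with independent lengths $B_1,\dots,B_m$, and put
  $t_i=B_1+\cdots+t_i$. Take $m=\lceil2n/L\rceil$. For all $n$ above a
  bound depending only on $L$, we have $m\leq3n/L$ and
  $\Prob{t_m\geq n}>1/2$. By Markov's inequality, with probability at
  least $1/2$ the lengths are such that concentration fails with
  conditional probability at most $1/4$. Hence we can fix
  deterministic lengths with $t_m\geq n$ and elements $c_i'\in\GG$,
  with $c_0'=e$, such that
  \begin{displaymath}
    \Prob{\max_{0\leq i\leq m}\|S_{t_i}(\xi)+c_i'\|
      >AD_2(3n/L)^{1/\alpha}}\leq1/4.
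  \end{displaymath}
  For $k\leq n$, use the centring $c_i'$, where $i$ is the largest
  index with $t_i\leq k$. Then $k-t_i\leq2^L$. Also,
  $\max_{k\leq n}\|\xi_k\|\leq4n^{1/r}$ with probability at least
  $3/4$. So $n$ copies of $\xi$ are
  \begin{displaymath}
    \big(AD_2(3n/L)^{1/\alpha}+2^{L+2}n^{1/r},\,1/2\big)
    \text{-concentrated}.
  \end{displaymath}
  These bounds are uniform in $\xi$. Since $r>\alpha$,
  Lemma~\ref{lemma:moments} yields
  \begin{displaymath}
    \limsup_{n\to\infty}n^{-1/\alpha}M_r(n)\leq C_r'AD_2(3/L)^{1/\alpha}.
  \end{displaymath}
  For large $L$, we obtain $M_r(n)<n^{1/\alpha}$ for some $n\geq2$.
  This means that $\alpha<p$.
\end{proof}

\begin{corollary}
  \label{cor:main}
  Let $\XX\neq\{e\}$ be a normed convex cone with a centring group, and
  let $\alpha>0$. The following statements are equivalent.
  \begin{enumerate}[(i)]
  \item The random elements attracted with index $\alpha$ to
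    non-Gaussian limits are exactly the regularly varying ones with
    tail index $\alpha$.
  \item $\alpha<p$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  (ii)$\Rightarrow$(i) follows from Theorems~\ref{thr:necessity}
  and~\ref{thr:sufficiency}.

  (i)$\Rightarrow$(ii) A non-zero $\alpha$-homogeneous measure exists
  on the orbit of any $x\neq e$. If $\alpha\geq p$, take $\xi$ from
  Theorem~\ref{thr:sharp}. If $\xi$ were attracted to a non-Gaussian
  limit, then $n\Prob{\|\xi\|>a_n}$ would have a finite positive limit
  by Theorem~\ref{thr:necessity}. By \eqref{eq:pareto}, so would
  $a_nn^{-1/\alpha}$. Then \eqref{eq:attraction} contradicts the choice
  of $\xi$.
\end{proof}

\chapter{Special cases and examples}
\label{ch:examples}

\section{Random compact sets}

The non-empty compact subsets of a separable Banach space form a normed
convex cone with Minkowski addition, linear scaling and the Hausdorff
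metric. The diameter of the sum of $n$ equal segments grows linearly,
so $p=1$, with or without centring by translations. By
Corollaries~\ref{cor:lepage} and~\ref{cor:main}, for $\alpha<1$ the
strictly stable random compact sets are exactly the LePage series, and
their domains of attraction are described by regular variation. In
Euclidean space we can list the limits for all $\alpha$. The convex
case is due to Gin\'e and Hahn \cite{GH}.

\begin{theorem}
  \label{thr:minkowski}
  Let a non-empty random compact set $X$ in $\R^d$ be attracted to $Z$
  with index $\alpha$, where translations are allowed.
  \begin{enumerate}[(i)]
  \item If $\alpha<1$, then $Z$ is distributed as a deterministic
    translate of the LePage series of a unique measure $\mu$, and
    $n\Prob{X/a_n\in\cdot}\vto\mu$. Conversely, this convergence
    implies attraction to $Z$. The set $Z$ is almost surely convex if
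    and only if $\mu$ is carried by convex sets.
  \item If $\alpha=1$, then $Z$ is a deterministic compact convex set
    translated by a $1$-stable, possibly constant, random vector.
  \item If $\alpha>1$, then $X$ is almost surely a singleton.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Let $\mathsf s(K)$ and $w(K)$ be the Steiner point and the mean width
  of the convex hull of $K$. Both are continuous, additive and
  homogeneous. The point $\mathsf s(K)$ lies in the convex hull, and
  the diameter of $K$ is at most a constant multiple of $w(K)$.

  (i) By Theorem~\ref{thr:necessity} and Theorem~\ref{thr:sufficiency}
  with $\GG=\{e\}$, the uncentred sums $S_n/a_n$ converge in
  distribution to the LePage series. Taking Steiner points shows that
  the translations $b_n$ converge. The converse is
  Theorem~\ref{thr:sufficiency}. The convex sets form a closed subcone,
  so the last statement follows from \eqref{eq:two-limits} and the
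  series representation.

  (ii) The map $K\mapsto K^\circ=K-\mathsf s(K)$ is continuous,
  additive and homogeneous, and removes translations. So $Z^\circ$ is
  strictly $1$-stable. Then $w(Z^\circ)$ is a non-negative strictly
  $1$-stable random variable, hence a constant. Thus $\|Z^\circ\|$ is
  bounded. The strong law of Artstein and Vitale \cite{AV} states that
  Minkowski averages of i.i.d.\ compact sets with integrable norm
  converge almost surely to a deterministic convex set. The averages of
  copies of $Z^\circ$ have the law of $Z^\circ$, so $Z^\circ$ is
  deterministic and convex. Finally, $\mathsf s(X)$ is attracted to
  $\mathsf s(Z)$ with index one in $\R^d$.

  (iii) The sums of $n$ copies of $w(X)\geq0$, divided by $a_n=o(n)$,
  are tight. By the law of large numbers, $w(X)=0$ almost surely.
\end{proof}

\section{Further cones}

\begin{example}[Banach spaces]
  Let $\XX=\GG$ be a non-trivial separable Banach space, and let $p_0$
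  be the supremum of its Rademacher types. Type $q$ gives
  $M_q(n)\leq Cn^{1/q}$, so $p\geq p_0$. Sums of random signs show that
  $p\leq2$. If $p_0<2$, then $\XX$ contains the spaces $\ell_{p_0}^N$
  uniformly \cite{MP}. Taking for $\xi$ a uniformly chosen basis vector
  with a random sign, and $N$ large, gives $M_r(n)\geq cn^{1/p_0}$.
  Hence $p=p_0$, and Corollary~\ref{cor:main} becomes the classical
  Banach space theorem.
\end{example}

\begin{example}[Spaces without linear functionals]
  Theorem~\ref{thr:necessity} applies to every separable topological
  vector space with a complete invariant metric, including $L^0[0,1]$.
  For $0<s<1$, the space $L^s[0,1]$ is a normed cone with
  $\dmet(x,y)=\int|x-y|^s$ and $T_tx=t^{1/s}x$. Using disjointly
  supported functions as in the previous example gives $p=1$. So, in
  terms of linear scaling, regular variation characterises attraction
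  exactly for tail indices smaller than $s$.
\end{example}

\begin{example}[Random probability measures]
  Let $\XX$ consist of the probability measures on $\R^d$ with finite
  second moment. Equip it with convolution, dilations and the quadratic
  Wasserstein metric, and let $\GG$ be the Dirac measures. Means and
  variances are additive. This gives $M_2(n)\leq\sqrt n$, and a
  deterministic centred $\xi$ gives $M_r(n)\geq\sqrt n$. So $p=2$, and
  for $\alpha<2$ the limits of convolutions of i.i.d.\ random measures
  are infinite convolutions over Poisson processes.
\end{example}

\begin{example}[Random metric spaces]
  Let $\XX$ consist of the isometry classes of non-empty compact metric
  spaces, with the Gromov--Hausdorff distance and scaling of metrics.
  Let addition be the Cartesian product with the $\ell_q$-combination
  of the metrics, $q\in[1,\infty]$, and let $\GG=\{e\}$. The norm is
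  half the diameter, and diameters combine in the $\ell_q$-sense. Hence
  $p=q$. In the same way, compact sets containing the origin of a
  Banach space, with the union as addition, have $p=\infty$.
\end{example}

\section{Role of the metric}

In the locally compact case, Theorem~\ref{thr:necessity} is a purely
topological statement.

\begin{proposition}
  Let $\XX$ be a metrisable abelian semigroup with neutral element $e$
  that satisfies (C1) and (C2). Assume that there is a continuous
  function $\tau\geq0$, vanishing only at $e$, such that
  $\tau(T_tx)=t\tau(x)$ and $\{\tau\leq1\}$ is compact. Then the
  topology is generated by a complete separable metric with
  $\dmet(x+z,y+z)\leq\dmet(x,y)$ for all $x,y,z$.
\end{proposition}
\begin{proof}
  Let $\dmet_0$ metrise the one-point compactification of $\XX$. Then
  \begin{displaymath}
    \dmet_1(x,y)=\dmet_0(x,y)
    +\min\Big\{1,\Big|\log\frac{1+\tau(x)}{1+\tau(y)}\Big|\Big\}
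  \end{displaymath}
  is a complete compatible metric. Put
  $\dmet(x,y)=\sup_z\dmet_1(x+z,y+z)$. This metric dominates $\dmet_1$
  and does not increase under translations. It remains to show that
  $x_n\to x$ implies $\dmet(x_n,x)\to0$. The supremum over
  $\{\tau(z)\leq R\}$ tends to zero by compactness. As
  $\tau(z)\to\infty$,
  \begin{displaymath}
    \tau(y+z)/\tau(z)=\tau\big(T_{1/\tau(z)}y+T_{1/\tau(z)}z\big)\to1
  \end{displaymath}
  uniformly for $y$ in compact sets. So the supremum over
  $\{\tau(z)>R\}$ is small for large $R$, uniformly in $n$.
\end{proof}

\begin{example}[Attraction without regular variation]
  Let $\XX=[0,\infty)\times L^2(0,\infty)$, with the sum of the two
  natural metrics. Put $P_af(u)=e^{-au}f(u)$, and define
  \begin{displaymath}
    (a,f)+(a',f')=(a+a',P_{a'}f+P_af'),\qquad
    T_t(a,f)=\big(ta,t^{3/2}f(t\,\cdot)\big).
  \end{displaymath}
  The metric is complete and homogeneous, and (C1) and (C2) hold. Let
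  $\xi=(R,2^N\mathbf 1_{[1,2]})$, where $R$ and $N$ are independent,
  $\Prob{R>t}=t^{-1/2}$ for $t\geq1$, and $N$ is integer-valued with
  $\Prob{N\geq k}=2^{-k/4}$ for $k\geq0$. The second component of $S_n$
  has norm at most $e^{1-n}\sum_{i\leq n}2^{N_i}$, which tends to zero
  in probability. So $T_{n^{-2}}S_n$ has a non-Gaussian $1/2$-stable
  limit. But $\|\xi\|=R+2^N$ is not regularly varying. Thus, (C3) cannot
  be omitted from Theorem~\ref{thr:necessity}.
\end{example}

\section{Regularly varying selections}

It is conjectured in \cite[Section~4.7]{BMM} that each regularly
varying random closed set $X$ has a selection, that is, a random point
of $X$, which is regularly varying on some non-trivial ideal. The
answer depends on the ideal used for $X$. In the notation of
\cite{BMM}, the ideal $\mathfrak K_0$ on compact sets with the Hausdorff
metric is generated by the modulus $\sup_{x\in F}\|x\|$, and
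$\mathfrak K_{(0)}$ by the diameter. The ideal $\mathfrak F^0$ on closed
sets with the Wijsman topology is generated by $\inf_{x\in F}\|x\|$. We
use continuous measure-valued selections, a device known in topology;
see \cite{RSS}.

\begin{proposition}
  \begin{enumerate}[(i)]
  \item Let $X$ be a non-empty random set in a separable Banach space
    that is regularly varying on $\mathfrak K_0$ or on $\mathfrak F^0$.
    Then, on an extension of the probability space, $X$ has a selection
    that is regularly varying on the ideal generated by the norm, with
    the same normalising function.
  \item There is a random compact interval that is regularly varying on
    $\mathfrak K_{(0)}$, none of whose selections is regularly varying
    on any topologically and scaling consistent ideal on $\R$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (i) Let $\tau$ be the relevant modulus, and let $g$ and $\mu$ be the
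  normalising function and tail measure of $X$. For $\tau(F)=1$, let
  $\Phi(F)$ be the family of probability measures on the closure of the
  non-empty set $F\cap\{1/2<\|x\|<2\}$. This family is convex and
  complete for the bounded Lipschitz norm. In both topologies, hitting
  a given open set is an open condition. Approximation by finitely
  supported measures then shows that $\Phi$ is lower semicontinuous.
  By Michael's theorem \cite{Michael}, a lower semicontinuous map from
  a metric space to the non-empty closed convex subsets of a Banach
  space has a continuous selection. This gives a weakly continuous map
  $F\mapsto\lambda_F\in\Phi(F)$.

  Extend this map by scaling to all $F$ with $\tau(F)>0$, and put
  $\lambda_F=\delta_0$ if $\tau(F)=0$. Let $\zeta$ have the conditional
  law $\lambda_X$ given $X$, so that $\zeta\in X$. Let $f$ be bounded,
  continuous and zero on $\{\|x\|\leq\eps\}$. Then
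  $\varphi(F)=\int f\diff\lambda_F$ is bounded, continuous and zero on
  $\{\tau\leq\eps/2\}$. Hence
  \begin{displaymath}
    g(t)\E f(\zeta/t)=g(t)\E\varphi(X/t)\to\int\varphi\diff\mu.
  \end{displaymath}
  So $\zeta$ has the non-zero tail measure
  $\int\lambda_F\,\mu(\mathrm dF)$.

  (ii) Let $X$ equal $[0,R]$ or $\{2^N\}$, each with probability $1/2$.
  Here $\Prob{R>t}=1/t$ for $t\geq1$, and $\Prob{N=k}$ is proportional
  to $2^{-k/2}$ for $k\geq0$. Only the first alternative is seen by
  $\mathfrak K_{(0)}$, so $X$ is regularly varying on this ideal.

  Suppose that a selection $\zeta\geq0$ is regularly varying, with
  normalising function $g$ and tail measure $\nu$. Since
  $g(t)\to\infty$, the ideal contains no neighbourhood of zero. So
  $\nu$ is carried by $(0,\infty)$, and by consistency the ideal
  contains all compact subsets of $(0,\infty)$. The atoms of $\zeta$ at
  the powers of two force $g(t)=O(t^{1/2})$. The probability that
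  $\zeta$ exceeds $t$ and is not a power of two is at most $1/t$.
  Passing to the limit along $t=s2^k$, we see that $\nu$ is carried by
  $\{2^j/s\colon j\in\mathbb Z\}$ for every $s>0$. Taking $s=1$ and
  $s=\sqrt2$ gives $\nu=0$, a contradiction.
\end{proof}

\end{document}
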